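\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ax}{Axiom}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cut}{\,|\,}
\newcommand{\To}{\Rightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Bicategories of Spans via Twisted Arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walker characterized bicategories of spans as the generic bicategories
satisfying two axioms on ``initial generic'' 2-cells. We give a short proof of
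this theorem, in which each 1-cell serves as the vertex of its own span.

Genericity alone shows that composites are pullbacks and that 2-cells are
morphisms of spans, and the two axioms are needed only for essential
surjectivity. The proof constructs no adjunction within the bicategory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

To a category $\cE$ with pullbacks, B\'enabou \cite{Ben} associated the
bicategory $\Span(\cE)$. Its objects are those of $\cE$, a 1-cell
$(s,t)\colon X\to Z$ is a diagram
\[
\xymatrix@R=1em{ & T\ar[ld]_{s}\ar[rd]^{t}\\ X & & Z,}
\]
a 2-cell is a morphism of vertices commuting with the legs, and spans compose by
pullback. Such bicategories have been described in terms of their adjoint
1-cells by Carboni, Kasangian and Street \cite{CKS} and by Lack, Walters and
Wood \cite{LWW}. Walker \cite[Theorem 2.8.1]{W} found a characterization which
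refers only to the ways a 1-cell can map into a composite. We begin by recalling
its terms.

All composites are written in diagrammatic order, apart from vertical composites
of 2-cells, which are written with $\circ$ in the usual order. We use
juxtaposition for horizontal composition, suppressing associators and unitors,
and a semicolon for composition in an ordinary category.

Let $c\colon X\to Z$ be a 1-cell of a bicategory $\cC$. A \emph{cut} of $c$ at
an object $Y$, written $\gamma\colon c\To a\cut b$, consists of 1-cells
$a\colon X\to Y$ and $b\colon Y\to Z$ and a 2-cell $\gamma\colon c\To ab$. When
$\gamma$ is an identity we write just $a\cut b$. A morphism from $\gamma$ to
$\gamma'\colon c\To a'\cut b'$ is a pair of 2-cells $\alpha\colon a\To a'$ and
$\beta\colon b\To b'$ with $(\alpha\beta)\circ\gamma=\gamma'$. A cut is
\emph{generic} if it is an initial object of its connected component. The
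bicategory $\cC$ is \emph{generic} \cite{WG} if every component contains a
generic cut, or equivalently if each functor $(a,b)\mapsto\cC_{X,Z}(c,ab)$ is a
coproduct of representables.

A cut $\eta\colon1_T\To h\cut k$ can be inserted into a cut
$\delta\colon c\To l\cut r$ at $T$, giving
\[
\delta*\eta=(l\eta r)\circ\delta\colon c\To lh\cut kr .
\]
The cut $\delta$ is an \emph{initial generic} if it is generic, is invertible as
a 2-cell, and has the following two properties.
\begin{itemize}
\item[(E)] Every cut $\gamma$ of $c$, at any object, receives a morphism
$\delta*\eta\to\gamma$ for some generic cut $\eta$ of $1_T$.
\item[(U)] Any two such morphisms $\delta*\eta\to\gamma$ and
$\delta*\eta'\to\gamma$ correspond under an isomorphism of cuts
$\eta\cong\eta'$.
\end{itemize}
In this language Walker's axioms read as follows.\footnote{In \cite{W} the
second axiom is stated for the pairs $(\delta,\eta)$ occurring in a
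factorization as in (E). Every pair occurs, as one may take
$\gamma=\delta*\eta$.}

\begin{ax}\label{ax1}
Each 1-cell has a cut which is an initial generic.
\end{ax}

\begin{ax}\label{ax2}
If $\delta\colon c\To l\cut r$ is an initial generic at $T$ and
$\eta\colon1_T\To h\cut k$ is generic, then $l\cut h$ and $k\cut r$ are initial
generics.
\end{ax}

Let us verify these conditions for $\Span(\cE)$, following \cite{W}. For a span
$c=(s,t)$ with vertex $T$ and a morphism $m\colon T\to Y$, let
$\delta_m\colon(s,t)\To(s,m)\cut(m,t)$ be the diagonal. By the universal
property of a pullback, a cut $c\To a\cut b$ at $Y$ amounts to a morphism
$m\colon T\to Y$ together with 2-cells $(s,m)\To a$ and $(m,t)\To b$. That is,
\begin{equation}\label{spans}
\text{each cut $\gamma$ of $c$ admits exactly one pair }
(m,\ \delta_m\to\gamma).
\end{equation}
So $\Span(\cE)$ is generic, and its generic cuts are the $\delta_m$, up to
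isomorphism. For an identity span they are the cuts
$\eta_n\colon1\To(1,n)\cut(n,1)$, and $\delta_m*\eta_n\cong\delta_{m;n}$. By
\eqref{spans}, therefore, $\delta_m$ satisfies (E) and (U) just when each
morphism out of $T$ equals $m;n$ for exactly one $n$, which is to say when $m$
is invertible. Thus the initial generics are the cuts isomorphic to some
$\delta_m$ with $m$ invertible. These are exactly the invertible cuts
$c\To l\cut r$ in which the right leg of $l$ and the left leg of $r$ are
invertible. Axiom~\ref{ax1} is now witnessed by $\delta_1$, and Axiom~\ref{ax2}
holds because $h\cong(1,n)$ and $k\cong(n,1)$ for some $n$.

Genericity and the axioms concern only hom-categories, composition and
identities, so they pass in both directions along a biequivalence which is
bijective on objects. Any biequivalence $G\colon\cC\to\Span(\cE)$ becomes
bijective on objects when $\cE$ is replaced by the equivalent\footnote{This uses
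the standard fact that an equivalence in $\Span(\cE)$ has invertible legs.
Indeed, if $ab$ and $ba$ are isomorphic to identities, then all four legs of $a$
and $b$ are split epic, and hence so are the projections of the two pullbacks.
These projections are also monic, being first factors of isomorphisms. So they
are invertible, and then so are the legs.} category with the objects of $\cC$
and hom-sets $\cE(GX,GY)$. Hence every bicategory biequivalent to a bicategory
of spans is generic and satisfies both axioms.

The substance of Walker's theorem is the converse, and our purpose is to give a
simpler proof of it. The only earlier proof we know is that of \cite{W}, which
recovers $\cE$ from the left adjoints in $\cC$. It passes through fifteen
preliminary results. These produce adjunctions from ternary generics, identify
their units with the generic cuts of identities, show that 2-cells between left
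adjoints are unique and invertible, and classify all generic cuts. The
hom-categories are then compared using mates, and composition is transported by
doctrinal adjunction.

We use instead a category $\cK$ whose \emph{objects} are the 1-cells of $\cC$,
and send $c\colon X\to Z$ to a tautological span
$1_X\leftarrow c\rightarrow1_Z$. This construction needs no hypotheses and no
choices, so its coherence can be read off directly. Four short lemmas show that
it is a biequivalence, and the only substantial result we quote is the coherence
theorem for bicategories.

The construction has a well known one-dimensional ancestor. When $\cC$ is a mere
category, $\cK$ is its twisted arrow category, and our comparison is the unit of
the adjunction between twisted arrows and spans \cite[Theorem A]{HHLN}; see also
\cite[Section 3.1]{Pen} and \cite{Riva}. Twisted arrow categories with
non-invertible 2-cells appear in \cite{AS}. What we add is that, after passing
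to connected components, genericity makes the comparison preserve composition
and be bijective on 2-cells.

\section{Recovering spans from generic 2-cells}

Throughout this section $\cC$ is a generic bicategory. Axioms~\ref{ax1}
and~\ref{ax2} are not assumed until the main theorem.

\subsection{Preliminaries}

By the coherence theorem \cite{MP}, every bicategory is biequivalent to a
2-category by a biequivalence which is the identity on objects. We may therefore
take $\cC$ to be a 2-category. Reversing the 1-cells of $\cC$ preserves all the
notions above, and ``dually'' refers to this symmetry.

The first lemma is due to Walker, \cite[Lemma 11]{WG} and
\cite[Corollary 2.1.3]{W}. We include its proof.

\begin{lem}\label{units}
For each 1-cell $c$ there are generic cuts $\lambda\colon c\To e\cut c$ and
$\rho\colon c\To c\cut e'$, and 2-cells $\epsilon\colon e\To1$ and
$\epsilon'\colon e'\To1$, such that
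$(\epsilon c)\circ\lambda=\id=(c\epsilon')\circ\rho$. Moreover, each cut
$1_X\cut1_X$ is an initial generic.
\end{lem}

\begin{proof}
Take a generic cut $\delta\colon c\To e\cut v$ with a morphism
$(\epsilon,\beta)$ to $1\cut c$, and put
$\sigma=(\epsilon v)\circ\delta\colon c\To v$. Then $\beta\circ\sigma=\id$. Both
$(\epsilon,\id)$ and $(\epsilon,\sigma\circ\beta)$ are morphisms from $\delta$
to the cut $\sigma\colon c\To1\cut v$, so $\sigma\circ\beta=\id$ as well. Thus
$\beta$ is invertible, and we take $\lambda=(e\beta)\circ\delta$. Dually we
obtain $\rho$.

When $c=1_X$, this argument and its dual show that both $\beta$ and $\epsilon$
are invertible, so $1\cut1$ is generic. Since $(1\cut1)*\eta=\eta$, properties
(E) and (U) follow from the existence and uniqueness of initial objects in
components.
\end{proof}

\subsection{Every 1-cell is the vertex of a span}

Let $c\colon X\to Z$ and $d\colon X'\to Z'$ be any 1-cells. Consider the triples
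$(x,\phi,y)$ with $\phi\colon c\To xdy$, as in
\[
\xymatrix{X\ar[r]^{c}\ar[d]_{x}\ar@{}[dr]|{\Downarrow\,\phi} & Z\\
X'\ar[r]_{d} & Z'.\ar[u]_{y}}
\]
They form a category, in which each pair of 2-cells $\xi\colon x\To x'$ and
$\zeta\colon y\To y'$ is a morphism from $(x,\phi,y)$ to
$(x',(\xi d\zeta)\circ\phi,y')$. Let $\cK(c,d)$ be its set of connected
components,\footnote{Sets are taken in a universe containing $\cC$. No
enlargement survives in the main theorem: there $\cK$ is equivalent to its full
subcategory on the identity 1-cells, whose hom-sets index coproducts of
representables in the definition of genericity.} so that
\begin{equation}\label{slide}
[x,\phi,y]=[x',(\xi d\zeta)\circ\phi,y'].
\end{equation}
Stacking such squares is strictly associative and unital, and by interchange it
is functorial in both triples. We therefore have a category $\cK$ whose objects
are the 1-cells of $\cC$, with identities $[1,\id,1]$ and composition
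\begin{equation}\label{stack}
[x,\phi,y];[x',\psi,y']=[xx',(x\psi y)\circ\phi,y'y].
\end{equation}
Note that a morphism $c\to1_Y$ in $\cK$ is precisely a component of the category
of cuts of $c$ at $Y$.

A 2-cell $\phi\colon c\To d$ gives a morphism $[\phi]=[1,\phi,1]\colon c\to d$,
functorially in $\phi$. Composable 1-cells $a\colon X\to Y$ and $b\colon Y\to Z$
give morphisms
\[
p=[1,\id,b]\colon ab\to a,\qquad q=[a,\id,1]\colon ab\to b,\qquad
\mu_{a,b}=[a,\id,b]\colon ab\to1_Y .
\]
For 2-cells $\alpha\colon a\To a'$ and $\beta\colon b\To b'$ we have
\begin{equation}\label{natural}
[\alpha\beta];p=p;[\alpha],\qquad[\alpha\beta];q=q;[\beta].
\end{equation}
Indeed the first equation reads $[1,\alpha\beta,b']=[1,\alpha b,b]$, which is
\eqref{slide} with $\zeta=\beta$, and the second is dual.

For $c\colon X\to Z$, let $Fc$ be the span in $\cK$ with vertex $c$ and legs
\[
s_c=[1,\id,c]\colon c\to1_X,\qquad t_c=[c,\id,1]\colon c\to1_Z .
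\]
These legs are the morphisms $p$ for $1_Xc$ and $q$ for $c1_Z$, so by
\eqref{natural} each $[\phi]$ is a morphism of spans. Setting $F\phi=[\phi]$
makes $F$ a functor from $\cC_{X,Z}$ to the category of spans from $1_X$ to
$1_Z$. Finally, by \eqref{stack} the diagram
\begin{equation}\label{square}
\vcenter{\xymatrix@R=1.4em{
 & & ab\ar[ld]_{p}\ar[rd]^{q}\ar[dd]|{\mu_{a,b}}
 \ar@/_{1.6pc}/[lldd]_{s_{ab}}\ar@/^{1.6pc}/[rrdd]^{t_{ab}}\\
 & a\ar[ld]^{s_a}\ar[rd]_{t_a} & & b\ar[ld]^{s_b}\ar[rd]_{t_b}\\
1_X & & 1_Y & & 1_Z}}
\end{equation}
commutes.

\subsection{Composites are pullbacks}

A generic cut separates a morphism into $ab$ into two independent halves. To
make this precise, fix a morphism $m\colon c\to1_Y$ of $\cK$ and a generic cut
$\delta\colon c\To u\cut v$ representing it. For a 1-cell $a$ with codomain $Y$,
consider the category of pairs $(x,\alpha\colon u\To xa)$, in which each
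$\xi\colon x\To x'$ is a morphism $(x,\alpha)\to(x',(\xi a)\circ\alpha)$. Let
$P(a)$ be its set of components. Dually, for $b$ with domain $Y$, let $Q(b)$ be
the set of components of the category of pairs $(y,\beta\colon v\To by)$. The
sets $P(1_Y)$ and $Q(1_Y)$ are singletons, because $(u,\id)$ and $(v,\id)$ are
initial objects.

\begin{lem}\label{pullback}
The assignment
$([x,\alpha],[y,\beta])\mapsto[x,(\alpha\beta)\circ\delta,y]$ is a bijection
\begin{equation}\label{halves}
P(a)\times Q(b)\;\cong\;\{\,w\in\cK(c,ab) : w;\mu_{a,b}=m\,\}.
\end{equation}
Consequently the square in \eqref{square} is a pullback in $\cK$.
\end{lem}

\begin{proof}
For $w=[x,\phi,y]$, the composite $w;\mu_{a,b}$ is the component of the cut
$\phi\colon c\To xa\cut by$. It equals $m$ just when
$\phi=(\alpha\beta)\circ\delta$ for some $\alpha\colon u\To xa$ and
$\beta\colon v\To by$, and these are then unique. By this uniqueness, a morphism
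$(\xi,\zeta)$ between such triples is the same thing as a morphism $\xi$ of
pairs $(x,\alpha)$ together with a morphism $\zeta$ of pairs $(y,\beta)$. So the
category of such triples is the product of the two categories of pairs, and
taking components gives \eqref{halves}.

Since $t_a=\mu_{a,1}$ and $s_b=\mu_{1,b}$, the same bijection identifies the
morphisms $c\to a$ over $m$ with $P(a)\times Q(1_Y)\cong P(a)$, and the
morphisms $c\to b$ over $m$ with $Q(b)$. We have $w;p=[x,\phi,by]$ and
$w;q=[xa,\phi,y]$, so composition with $p$ and $q$ gives the two projections of
$P(a)\times Q(b)$. As this holds for every $c$ and $m$, the square is a
pullback.
\end{proof}

\subsection{The 2-cells are precisely the morphisms of spans}

Here we impose the conditions on the two legs one at a time.

\begin{lem}\label{ff}
For parallel 1-cells $c$ and $d$, each morphism $w\colon c\to d$ of $\cK$ with
$w;s_d=s_c$ and $w;t_d=t_c$ equals $[\phi]$ for exactly one 2-cell
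$\phi\colon c\To d$.
\end{lem}

\begin{proof}
The generic cuts $\lambda\colon c\To e\cut c$ and $\rho\colon c\To c\cut e'$ of
Lemma~\ref{units} represent $s_c$ and $t_c$. Apply \eqref{halves} with
$\delta=\lambda$, $a=1$ and $b=d$. It shows that the morphisms $w$ with
$w;s_d=s_c$ correspond bijectively to the components of the category of pairs
$(y,\beta\colon c\To dy)$, by
\[
w=[e,(e\beta)\circ\lambda,y]=[1,\beta,y].
\]
The second equality is \eqref{slide} with $\xi=\epsilon$.

Now $w;t_d$ is the component of the cut $\beta\colon c\To d\cut y$. It equals
$t_c$ just when $\beta=(\phi\zeta)\circ\rho$ for some $\phi\colon c\To d$ and
$\zeta\colon e'\To y$, and these are then unique. A morphism of pairs leaves
$\phi$ unchanged. Conversely, all pairs with a given $\phi$ are connected, since
each receives its $\zeta$ as a morphism from $(e',(\phi e')\circ\rho)$. So the
morphisms $w$ satisfying both conditions correspond bijectively to the 2-cells
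$\phi$. Taking $\zeta=\epsilon'$ gives the pair $(1,\phi)$, so the morphism
corresponding to $\phi$ is $[1,\phi,1]=[\phi]$.
\end{proof}

\subsection{Initial generics give invertible legs}

We need the universal property of an initial generic only once. The
factorization we use is the one which opens the proof of
\cite[Lemma 2.2.1]{W}, but we do not need to complete it to an adjunction.

\begin{lem}\label{legs}
If $d\cut1$ is an initial generic, then $t_d$ is invertible in $\cK$. Dually, if
$1\cut d$ is an initial generic, then $s_d$ is invertible.
\end{lem}

\begin{proof}
Applying (E) to the cut $1\cut d$ gives $\eta\colon1\To h\cut k$,
$\alpha\colon dh\To1$ and $\beta\colon k\To d$ with
$(\alpha\beta)\circ(d\eta)=\id$. Put $\nu=(h\beta)\circ\eta\colon1\To hd$, so
that $(\alpha d)\circ(d\nu)=\id$, and let $w=[h,\nu,1]\colon1\to d$. Then
\[
t_d;w=[dh,d\nu,1]=[1,\id,1],\qquad w;t_d=[hd,\nu,1]=[1,\id,1],
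\]
by \eqref{slide} with $\xi=\alpha$ and with $\xi=\nu$ respectively.
\end{proof}

\subsection{The main theorem}

It remains to use the two axioms to see that $F$ reaches every object and every
span of $\cK$.

\begin{thm}[Walker]\label{main}
For a bicategory $\cC$, the conditions below are equivalent:
\begin{enumerate}
\item there is a category $\cE$ with pullbacks such that $\cC$ is biequivalent
to $\Span(\cE)$;
\item $\cC$ is a generic bicategory in which Axioms~\ref{ax1} and~\ref{ax2}
hold.
\end{enumerate}
\end{thm}

\begin{proof}
Section~\ref{intro} contains the proof that (1) implies (2). Assume (2). We show
that $\cE=\cK$ will do.

\emph{Every object $c$ of $\cK$ is isomorphic to some $1_T$.} By
Axiom~\ref{ax1} there is an initial generic $c\To l\cut r$ at some $T$, and so
$c\cong lr$ in $\cK$. By Lemma~\ref{units} we may apply Axiom~\ref{ax2} with
$\eta=1\cut1$, which shows that $l\cut1$ and $1\cut r$ are initial generics.
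Then $t_l$ and $s_r$ are invertible by Lemma~\ref{legs}. By
Lemma~\ref{pullback} their pullback is $lr$, so $lr\cong1_T$.

\emph{For each $f\colon1_T\to1_Y$ there are 1-cells $h$ and $k$ with
$Fh\cong(1,f)$ and $Fk\cong(f,1)$.} Represent $f$ by a generic cut
$\eta\colon1_T\To h\cut k$. By Lemma~\ref{units} we may apply Axiom~\ref{ax2}
with $\delta=1\cut1$, which shows that $1\cut h$ is an initial generic. So $s_h$
is invertible by Lemma~\ref{legs}. By \eqref{square}, the morphism
$i=[\eta];p\colon1_T\to h$ satisfies
\[
i;s_h=[\eta];s_{hk}=s_{1_T}=1,\qquad i;t_h=[\eta];\mu_{h,k}=f .
\]
Hence $i=s_h^{-1}$ is an isomorphism of spans $(1,f)\cong Fh$. Dually
$(f,1)\cong Fk$.

These two facts show that every cospan in $\cK$ is isomorphic to one of the form
$(t_a,s_b)$. So $\cK$ has pullbacks, by Lemma~\ref{pullback}.

Set $FX=1_X$ on objects. Then $F$ sends identity 1-cells to identity spans, and
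by Lemma~\ref{pullback} the pairs $(p,q)$ give isomorphisms of spans
$F(ab)\cong(Fa)(Fb)$, which are natural by \eqref{natural}. The two resulting
morphisms $F(abc)\to(Fa)(Fb)(Fc)$ agree, since by \eqref{stack} both have the
projections
\[
[1,\id,bc],\qquad[a,\id,c],\qquad[ab,\id,1]
\]
to $a$, $b$ and $c$. The unit conditions hold because $p\colon c1\to c$ and
$q\colon1c\to c$ are identities. Thus $F\colon\cC\to\Span(\cK)$ is a
pseudofunctor.

By Lemma~\ref{ff}, $F$ is locally fully faithful, and by the first fact it is
essentially surjective on objects. Also by the first fact, any span from $1_X$
to $1_Z$ is isomorphic to a span $(f,g)$ with vertex some $1_T$. The second fact
gives 1-cells $k$ and $h$ with
\[
(f,g)\cong(f,1)(1,g)\cong(Fk)(Fh)\cong F(kh).
\]
So $F$ is locally essentially surjective, and is therefore a biequivalence.
\end{proof}

\begin{rem}
Property (U) plays no part in the proof that (2) implies (1). Moreover,
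Lemmas~\ref{pullback} and~\ref{ff} and the coherence check above use genericity
alone, and the Yoneda embedding of $\cK$ is fully faithful and preserves
pullbacks. Hence \emph{every} small generic bicategory admits a locally fully
faithful pseudofunctor into the bicategory of spans in a presheaf category.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS}
F.~Abell\'an Garc\'ia and W.~H. Stern, \emph{Enhanced twisted arrow
categories}, Theory Appl. Categ., 39 (2023).

\bibitem{Ben}
J.~B\'enabou, \emph{Introduction to bicategories}, in Reports of the Midwest
Category Seminar, Lecture Notes in Math. 47, Springer, 1967, pp.~1--77.

\bibitem{CKS}
A.~Carboni, S.~Kasangian, and R.~Street, \emph{Bicategories of spans and
relations}, J. Pure Appl. Algebra, 33 (1984), pp.~259--267.

\bibitem{HHLN}
R.~Haugseng, F.~Hebestreit, S.~Linskens, and J.~Nuiten, \emph{Two-variable
fibrations, factorisation systems and $\infty$-categories of spans},
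arXiv:2011.11042.

\bibitem{LWW}
S.~Lack, R.~F.~C. Walters, and R.~J. Wood, \emph{Bicategories of spans as
cartesian bicategories}, Theory Appl. Categ., 24 (2010), pp.~1--24.

\bibitem{MP}
S.~Mac Lane and R.~Par\'e, \emph{Coherence for bicategories and indexed
categories}, J. Pure Appl. Algebra, 37 (1985), pp.~59--80.

\bibitem{Pen}
M.~D. Penney, \emph{Simplicial spaces, lax algebras and the 2-Segal condition},
arXiv:1710.02742.

\bibitem{Riva}
L.~Riva, \emph{Some equivalent characterizations of the twisted arrow
category}, arXiv:2612.13641.

\bibitem{WG}
C.~Walker, \emph{Generic bicategories}, arXiv:1805.01703.

\bibitem{W}
C.~Walker, \emph{Bicategories of spans as generic bicategories},
arXiv:2002.10334.

\end{thebibliography}

\end{document}
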